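# Identities of Miki's type for $q$-Bernoulli and $q$-Euler polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain $q$-analogues of the identities of Miki and Matiyasevich for Carlitz's $q$-Bernoulli numbers $\beta_k$. Both follow from one cyclic relation between three convolutions of $q$-Bernoulli polynomials, which has a companion for $q$-Euler polynomials. We also determine all quadratic relations with rational coefficients among the numbers $(1-q)^{k-1}\beta_k$ with $0\le k<N$. For $N\ge2$ they form a space of dimension
$$\frac12\Big(N^2-N+2-\sum_{d=1}^N\varphi(d)\Big),$$
and they all come from the addition formula for the cotangent if and only if $N\le5$.

2020 *Mathematics Subject Classification*. Primary 11B68; Secondary 05A19, 05A30.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\ldots\}$. Unless stated otherwise, $q\ne1$ is a positive real number and all parameters are real. Put $[x]=(1-q^x)/(1-q)$ and
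$$w(e)=\frac e{[e]},\qquad v(e)=\frac{1+q}{1+q^e},$$
where $w(0)=(q-1)/\log q$ by continuity. For $m\in\mathbb N$, the $q$-Bernoulli and $q$-Euler polynomials with superscript $h$ are
$$\beta_m^{(h)}(x)=\frac1{(1-q)^m}\sum_{j=0}^m(-1)^j\binom mjq^{jx}w(j+h),\qquad
\varepsilon_m^{(h)}(x)=\frac1{(1-q)^m}\sum_{j=0}^m(-1)^j\binom mjq^{jx}v(j+h).$$
They go back to L. Carlitz [C1, C2]. We write $\beta_m^{(h)}=\beta_m^{(h)}(0)$. Carlitz's $q$-Bernoulli numbers are $\beta_m=\beta_m^{(1)}$, so that
$$\beta_0=1,\qquad \beta_1=-\frac1{1+q},\qquad \beta_2=\frac q{(1+q)(1+q+q^2)}.$$
Expanding in powers of $\log q$, one sees that for every fixed $h$ the two polynomials tend to the Bernoulli polynomial $B_m(x)$ and the Euler polynomial $E_m(x)$ as $q\to1$.

Pascal's rule gives $\beta_m^{(h+1)}=\beta_m^{(h)}+(q-1)\beta_{m+1}^{(h)}$. Hence, for integers $h\ge1$,
$$\beta_m^{(h)}=\sum_{i=0}^{h-1}\binom{h-1}i(q-1)^i\beta_{m+i}.\tag{1.1}$$
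Since $q^ew(e)=w(e)+(q-1)e=w(-e)$, we also have
$$q^h\beta_m^{(h)}(1)=\beta_m^{(h)}+\delta_{m,1}+(q-1)h\,\delta_{m,0},\qquad
q^{-h}\beta_m^{(-h)}(1)=(-1)^m\beta_m^{(h-m)}.\tag{1.2}$$

Let $H_n=\sum_{1\le k\le n}1/k$. For $n\ge4$, the Bernoulli numbers $B_k=B_k(0)$ satisfy the identity
$$\sum_{k=2}^{n-2}\left(1-\binom nk\right)\frac{B_kB_{n-k}}{k(n-k)}=\frac{2H_nB_n}n\tag{1.3}$$
of H. Miki [Mi], and the identity
$$\sum_{k=2}^{n-2}\left(n+2-2\binom{n+2}k\right)B_kB_{n-k}=n(n+1)B_n\tag{1.4}$$
of Y. Matiyasevich [Ma]. Each ties an ordinary convolution to a binomial one. Further proofs and extensions of (1.3) appear in [G], [Cr], [DS] and [PS]. Z.-W. Sun and H. Pan [SP] showed that both identities are consequences of a single cyclic relation for Bernoulli polynomials.

For Carlitz's numbers, J. Satoh [Sa] extended Euler's formula for the binomial convolution $\sum_k\binom nkB_kB_{n-k}$. We know of no earlier analogue of (1.3) or (1.4) for these numbers. The difficulty is that linear substitutions no longer preserve homogeneous polynomials, because $[x+y]=[x]+q^x[y]$. We overcome it by letting the superscripts vary and by combining convolutions of two consecutive lengths.

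For $P,Q\in\{\beta,\varepsilon\}$ and $m\in\mathbb N$, define
$$\begin{bmatrix}s&t\\ \sigma&\tau\\ x&y\end{bmatrix}_m^{P,Q}
=q^{\tau x+\sigma(1-y)}\sum_{k=0}^m\binom sk\binom t{m-k}P_{m-k}^{(\tau)}(x)\,Q_k^{(\sigma)}(1-y).$$
We abbreviate its three cyclic versions as
$$R_m^{P,Q}=\begin{bmatrix}s&t\\ \sigma&\tau\\ x&y\end{bmatrix}_m^{P,Q},\quad
S_m^{P,Q}=\begin{bmatrix}t&r\\ \tau&\rho\\ y&z\end{bmatrix}_m^{P,Q},\quad
T_m^{P,Q}=\begin{bmatrix}r&s\\ \rho&\sigma\\ z&x\end{bmatrix}_m^{P,Q},$$
and omit $P,Q$ when both are $\beta$. The following result is the basis of our identities.

**Theorem 1.1.** *Let $n\in\mathbb N$ and $x+y+z=1$.*

(i) *If $r+s+t=n$ and $\rho+\sigma+\tau=-n-1$, then*
$$rR_n+sS_n+tT_n=(1-q)\left(\rho R_{n+1}+\sigma S_{n+1}+\tau T_{n+1}\right).\tag{1.5}$$

(ii) *If $n\ge1$, $r+s+t=n-1$ and $\rho+\sigma+\tau=-n$, then*
$$rR_{n-1}^{\varepsilon,\varepsilon}+(q-1)\rho R_n^{\varepsilon,\varepsilon}=(1+q)\left(T_n^{\varepsilon,\beta}-S_n^{\beta,\varepsilon}\right).\tag{1.6}$$

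*Remark* 1.1. As $q\to1$, the parameters $\rho,\sigma,\tau$ disappear. By the reflection formulas for $B_k(x)$ and $E_k(x)$, the limits of (1.5) and (1.6) are the two parts of [SP, Theorem 1.1].

For the next two results we fix $n$ and $h$, and set
$$b_k=\beta_k^{(h)},\qquad \bar b_k=b_k+\frac{\delta_{k,1}+(q-1)h\,\delta_{k,0}}2,\qquad \gamma_k=\beta_k^{(n+1+2h-k)}.\tag{1.7}$$
When $h=1$ we have $b_k=\beta_k$, and (1.1) expresses $\gamma_0,\ldots,\gamma_{n+1}$ in terms of the $\beta_j$. Both results are then identities for Carlitz's numbers themselves.

**Corollary 1.1** ($q$-analogue of Matiyasevich's identity). *For $n\in\mathbb N$ and any $h$,*
$$\begin{aligned}&(n+2)\sum_{k=0}^nb_kb_{n-k}-2\sum_{k=0}^n\binom{n+2}k\gamma_k\bar b_{n-k}\\
&\quad=(1-q)\left((n+1+2h)\sum_{k=0}^{n+1}b_kb_{n+1-k}-2h\sum_{k=0}^{n+1}\binom{n+2}k\gamma_k\bar b_{n+1-k}\right).\end{aligned}\tag{1.8}$$

*Proof.* In Theorem 1.1(i) take $(x,y,z)=(0,1,0)$, $\sigma=\tau=h$ and $\rho=-n-1-2h$. Put $b_k^*=2\bar b_k-b_k$. By (1.2),
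$$\begin{aligned}R_m&=\sum_{k=0}^m\binom sk\binom t{m-k}b_kb_{m-k},\\
S_m&=\sum_{k=0}^m(-1)^k\binom rk\binom t{m-k}\gamma_kb^*_{m-k},\\
T_m&=\sum_{k=0}^m(-1)^k\binom rk\binom s{m-k}\gamma_kb_{m-k}.\end{aligned}\tag{1.9}$$
Now let $s=t=-1$ and $r=n+2$. Then
$$R_m=(-1)^m\sum_{k=0}^mb_kb_{m-k},\qquad S_m+T_m=2(-1)^m\sum_{k=0}^m\binom{n+2}k\gamma_k\bar b_{m-k}.$$
Multiplying (1.5) by $(-1)^n$ gives (1.8). $\square$

**Theorem 1.2** ($q$-analogue of Miki's identity). *Put*
$$M_m=\sum_{k=1}^{m-1}\frac{b_kb_{m-k}}{k(m-k)}.$$
*For $n\ge1$ and any $h$,*
$$\begin{aligned}&nM_n-2\sum_{k=0}^{n-1}\binom nk\frac{\gamma_k\bar b_{n-k}}{n-k}+\frac{2b_0b_n}n-2H_n\gamma_n\bar b_0\\
&\quad=(1-q)\left((n+1+2h)M_{n+1}-2h\sum_{k=1}^n\binom nk(H_n-H_{n-k})\frac{\gamma_k\bar b_{n+1-k}}{n+1-k}-\frac{4hH_n}{n+1}\gamma_{n+1}\bar b_0\right).\end{aligned}\tag{1.10}$$

*Remark* 1.2. As $q\to1$, we have $b_k\to B_k$, $\gamma_k\to B_k$, $\bar b_1\to0$, and $\bar b_k\to B_k$ for $k\neq1$. The right sides of (1.8) and (1.10) tend to zero. For even $n\ge4$ we recover (1.4) and (1.3), the latter after using $\frac n{k(n-k)}=\frac1k+\frac1{n-k}$. For $h=0$ the right side of (1.10) is simply $(1-q)(n+1)M_{n+1}$.

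It is natural to ask which other quadratic identities Carlitz's numbers satisfy. Regard $q$ as an indeterminate, and put
$$U_k=(1-q)^{k-1}\beta_k,\qquad c_a=\frac{q^a+1}{q^a-1}.$$
Let $\mathcal R_N$ be the space of polynomials over $\mathbb Q$ of degree at most two that vanish at $(U_0,\ldots,U_{N-1})$. For $h=1$, the identities (1.8) and (1.10), multiplied by $(1-q)^{n-2}$, give elements of $\mathcal R_{n+3}$.

By definition,
$$U_k=\frac12\sum_{j=0}^k(-1)^j\binom kj(j+1)(1-c_{j+1}).\tag{1.11}$$
This is an invertible affine change of variables between $U_0,\ldots,U_{N-1}$ and $c_1,\ldots,c_N$. So we may view $\mathcal R_N$ as the space of quadratic relations among $c_1,\ldots,c_N$. It contains the addition formulas
$$c_ac_b-c_ac_{a+b}-c_bc_{a+b}+1=0\qquad(1\le a\le b,\ a+b\le N).\tag{1.12}$$

**Theorem 1.3.** *Let $N\ge2$, and let $V_N$ be the $\mathbb Q$-span of $1$, the $U_k$ and the $U_kU_l$, where $0\le k,l<N$.*

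(i) *The space $V_N$ has the basis*
$$1,\qquad c_d,\ c_d^2\quad(1\le d\le N),\qquad c_bc_d\quad(d\le N,\ 1\le b<d/2,\ \gcd(b,d)=1).\tag{1.13}$$
*Consequently*
$$\dim\mathcal R_N=\frac12\Big(N^2-N+2-\sum_{d=1}^N\varphi(d)\Big).$$

(ii) *The $\lfloor N^2/4\rfloor$ relations (1.12) are linearly independent. The codimension of their span in $\mathcal R_N$ is the number of pairs $(b,d)$ with $d\le N$, $1\le b<d/2$ and $\gcd(b,d)>1$. In particular, they span $\mathcal R_N$ if and only if $N\le5$.*

*Remark* 1.3. The proof gives a procedure that writes any product $c_ac_b$ in the basis (1.13), and so produces every element of $\mathcal R_N$. The first relation outside the span of (1.12) is
$$6c_2c_6-2c_1c_6+4c_1c_3-2c_2^2-c_1^2=5.$$
It reflects the equality $\cot(\pi/6)=3\cot(\pi/3)$. For large $N$ we have $\dim\mathcal R_N\sim\left(\frac12-\frac3{2\pi^2}\right)N^2$, so the addition formula accounts for about $72\%$ of the dimension.

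Theorem 1.1 is proved in Section 2, and Theorems 1.2 and 1.3 in Section 3.

## 2. Proof of Theorem 1.1

Put $W(e,x)=w(e)q^{ex}$ and $V(e,x)=v(e)q^{ex}$. Our first lemma is a form of the classical addition formula, which also underlies generating function proofs of (1.3) such as [Cr].

**Lemma 2.1.** *If $e_1+e_2+e_3=0$ and $x+y+z=1$, then*
$$e_3W(e_1,x)W(e_2,1-y)+e_1W(e_2,z)W(e_3,1-x)+e_2W(e_3,y)W(e_1,1-z)=0\tag{2.1}$$
*and*
$$(q-1)e_3V(e_1,x)V(e_2,1-y)=(1+q)\big(V(e_2,z)W(e_3,1-x)-W(e_3,y)V(e_1,1-z)\big).\tag{2.2}$$

*Proof.* By continuity we may assume that $e_1e_2e_3\ne0$. Let $A=q^{e_1}$, $B=q^{e_2}$ and $C=q^{e_3}$. Then $ABC=1$, and hence
$$B^zC^{1-x}=C\cdot A^xB^{1-y},\qquad C^yA^{1-z}=CA\cdot A^xB^{1-y}.$$
Therefore the left side of (2.1) equals
$$\frac{(q-1)^2e_1e_2e_3A^xB^{1-y}}{(A-1)(B-1)(C-1)}\big((C-1)+C(A-1)+CA(B-1)\big).$$
Likewise, the left side of (2.2) minus its right side equals
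$$\frac{(q-1)(1+q)^2e_3A^xB^{1-y}}{(A+1)(B+1)(C-1)}\big((C-1)-C(A+1)+CA(B+1)\big).$$
In each case the last factor is $ABC-1=0$. $\square$

The next lemma is a known symmetry. It appears in the theory of Rankin–Cohen brackets [Z] and, in umbral form, as Lemma 2.2 of [SP]. We include a proof.

**Lemma 2.2.** *For $d\in\mathbb N$ set*
$$F_d(a_1,a_2,a_3)=\sum_{j_1+j_2+j_3=d}\ \prod_{i=1}^3\binom{a_i}{j_i}u_i^{j_i}\in\mathbb R[u_1,u_2,u_3].$$
*If $a_1+a_2+a_3=d-1$, then*
$$F_d(a_1,a_2,a_3)\big|_{u_3=1}=\sum_{k=0}^d\binom{a_1}{d-k}\binom{a_2}k(u_1-1)^{d-k}(u_2-1)^k.\tag{2.3}$$
*For $d\ge1$ we also have*
$$\frac\partial{\partial u_3}F_d(a_1,a_2,a_3)=a_3F_{d-1}(a_1,a_2,a_3-1).\tag{2.4}$$
*Both statements remain true when the indices $1,2,3$ are permuted.*

*Proof.* We have $(j+1)\binom a{j+1}=(a-j)\binom aj$. So for $j_1+j_2+j_3=d-1$, the coefficient of $u_1^{j_1}u_2^{j_2}u_3^{j_3}$ in $\sum_i\partial F_d/\partial u_i$ is
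$$\prod_{i=1}^3\binom{a_i}{j_i}\cdot\sum_{i=1}^3(a_i-j_i)=0.$$
Thus $F_d$ is unchanged by a common translation of $u_1,u_2,u_3$. Replacing $(u_1,u_2,1)$ by $(u_1-1,u_2-1,0)$ gives (2.3). Formula (2.4) follows from $j\binom aj=a\binom{a-1}{j-1}$. The last assertion holds because the definition is symmetric in the pairs $(a_i,u_i)$. $\square$

**Proof of Theorem 1.1.** Define linear functionals on $\mathbb R[u]$ by
$$L_{h,x}(u^j)=W(j+h,x),\qquad K_{h,x}(u^j)=V(j+h,x).$$
By the binomial theorem,
$$L_{h,x}\big((u-1)^m\big)=(q-1)^mq^{hx}\beta_m^{(h)}(x),\qquad K_{h,x}\big((u-1)^m\big)=(q-1)^mq^{hx}\varepsilon_m^{(h)}(x).\tag{2.5}$$

(i) Let $F=F_{n+1}(t,s,r)$. To each monomial $u_1^{j_1}u_2^{j_2}u_3^{j_3}$ of degree $n+1$ attach
$$e_1=j_1+\tau,\qquad e_2=j_2+\sigma,\qquad e_3=j_3+\rho.\tag{2.6}$$
These numbers have sum zero, so (2.1) applies. Multiply (2.1) by the coefficient of the monomial in $F$, and sum over all monomials.

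The first term of (2.1) then becomes the result of applying $L_{\tau,x}$ in $u_1$ and $L_{\sigma,1-y}$ in $u_2$ to
$$\Big(u_3\frac\partial{\partial u_3}+\rho\Big)F\,\Big|_{u_3=1}=\big(rF_n(t,s,r-1)+\rho F_{n+1}(t,s,r)\big)\Big|_{u_3=1}.$$
Here we have used (2.4). Since $t+s+(r-1)=n-1$ and $t+s+r=n$, formula (2.3) applies to both polynomials on the right. By (2.5), the result is
$$(q-1)^n\big(rR_n+(q-1)\rho R_{n+1}\big).$$

For the second term of (2.1) we set $u_1=1$, and apply $L_{\sigma,z}$ in $u_2$ and $L_{\rho,1-x}$ in $u_3$. For the third we set $u_2=1$, and apply $L_{\rho,y}$ in $u_3$ and $L_{\tau,1-z}$ in $u_1$. The same computation gives, respectively,
$$(q-1)^n\big(tT_n+(q-1)\tau T_{n+1}\big)\quad\text{and}\quad(q-1)^n\big(sS_n+(q-1)\sigma S_{n+1}\big).$$
The three expressions add up to zero, which is (1.5).

(ii) Now let $F=F_n(t,s,r)$. For monomials of degree $n$, the numbers (2.6) again have sum zero. Multiply (2.2) by the corresponding coefficient of $F$ and sum.

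The left side is handled as in (i), with $K$ in place of $L$. It becomes
$$(q-1)^n\big(rR_{n-1}^{\varepsilon,\varepsilon}+(q-1)\rho R_n^{\varepsilon,\varepsilon}\big).$$
On the right side no factor $e_i$ occurs, so we apply (2.3) directly to $F$, with $u_1=1$ in the first term and $u_2=1$ in the second. By (2.5) we obtain
$$(1+q)(q-1)^n\big(T_n^{\varepsilon,\beta}-S_n^{\beta,\varepsilon}\big).$$
Dividing by $(q-1)^n$ yields (1.6). $\square$

## 3. Proofs of Theorems 1.2 and 1.3

**Lemma 3.1.** *As $\eta\to0$,*
$$\binom\eta k=\frac{(-1)^{k-1}}k\eta+O(\eta^2)\qquad(k\ge1),$$
$$\binom{n-\eta}k=\binom nk\big(1-(H_n-H_{n-k})\eta\big)+O(\eta^2)\qquad(0\le k\le n),$$
$$\binom{n-\eta}{n+1}=\frac{-\eta+H_n\eta^2}{n+1}+O(\eta^3).$$

*Proof.* The three binomial coefficients are equal to
$$\frac{(-1)^{k-1}\eta}k\prod_{i=1}^{k-1}\Big(1-\frac\eta i\Big),\qquad\binom nk\prod_{i=n-k+1}^n\Big(1-\frac\eta i\Big),\qquad\frac{-\eta}{n+1}\prod_{i=1}^n\Big(1-\frac\eta i\Big).$$
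Expanding the products gives the assertions. $\square$

**Proof of Theorem 1.2.** Use (1.5) with the brackets (1.9), where $\sigma=\tau=h$, $\rho=-n-1-2h$ and $r=n-s-t$. Both sides are polynomials in $s$ and $t$. We compare their coefficients of $st$, denoted by $\langle\,\cdot\,\rangle$.

Let $m\ge1$. By Lemma 3.1, $R_m$ has no constant term, its coefficients of $s$ and of $t$ are both $(-1)^{m-1}b_0b_m/m$, and $\langle R_m\rangle=(-1)^mM_m$. Hence
$$\langle rR_n\rangle=(-1)^n\Big(nM_n+\frac{2b_0b_n}n\Big),\qquad\langle\rho R_{n+1}\rangle=(-1)^n(n+1+2h)M_{n+1}.$$

Next, $\langle tT_n\rangle$ is the coefficient of $s$ in $T_n|_{t=0}$. Separating the term $k=n$, we find
$$\langle tT_n\rangle=-(-1)^n\left(\sum_{k=0}^{n-1}\binom nk\frac{\gamma_kb_{n-k}}{n-k}+H_n\gamma_nb_0\right).$$

In $T_{n+1}$, a term with $k\le n$ contains the factor $\binom s{n+1-k}$, which is divisible by $s$. So only the coefficient of $t$ in $\binom{n-t}k$ matters for such a term. For $k=n+1$ we use the last formula of Lemma 3.1 with $\eta=s+t$. Thus
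$$\langle T_{n+1}\rangle=-(-1)^n\left(\sum_{k=1}^n\binom nk(H_n-H_{n-k})\frac{\gamma_kb_{n+1-k}}{n+1-k}+\frac{2H_n}{n+1}\gamma_{n+1}b_0\right).$$

By (1.9), the values $\langle sS_n\rangle$ and $\langle S_{n+1}\rangle$ are given by the last two formulas with $b_j^*$ in place of $b_j$. Substitute all six values into (1.5), use $b_j+b_j^*=2\bar b_j$, and multiply by $(-1)^n$. This gives (1.10). $\square$

For Theorem 1.3 we need the following theorem of T. Okada [O], which extends a result of S. Chowla for prime $d$.

**Lemma 3.2** (Okada). *For $d\ge3$, the numbers $\cot(\pi b/d)$ with $1\le b<d/2$ and $\gcd(b,d)=1$ are linearly independent over $\mathbb Q$.*

**Proof of Theorem 1.3.** (i) By (1.11), $V_N$ is spanned by $1$, the $c_a$ and the $c_ac_b$, where $1\le a,b\le N$. The substitution $q\mapsto1/q$ changes the sign of each $c_a$. Hence $V_N=V^-\oplus V^+$, where $V^-$ is spanned by the $c_a$, and $V^+$ by $1$ and the $c_ac_b$.

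Let $\zeta_d=e^{2\pi i/d}$. The function $c_a$ has a pole at $\zeta_d$ exactly when $d\mid a$. Considering the largest index in a linear relation shows that $c_1,\ldots,c_N$ form a basis of $V^-$.

To treat $V^+$, write $q=\zeta_de^{2\theta}$. As $\theta\to0$,
$$c_a=\frac1{a\theta}+O(\theta)\quad\text{if }d\mid a,\qquad c_a=-i\cot\frac{\pi a}d+O(\theta)\quad\text{if }d\nmid a.$$
Put $K_d=\{\alpha\in\mathbb Q(\zeta_d):\bar\alpha=-\alpha\}$. For $d\nmid a$, the number $-i\cot(\pi a/d)=c_a(\zeta_d)$ lies in $K_d$. Therefore each $G\in V^+$ has an expansion
$$G=\frac\lambda{\theta^2}+\frac\mu\theta+O(1)\qquad\text{with }\lambda\in\mathbb Q\text{ and }\mu\in K_d.$$
The space $K_d$ is zero for $d\le2$ and has dimension $\varphi(d)/2$ for $d\ge3$.

Let $\mathcal B_d$ consist of $c_d^2$ and the products $c_bc_d$ with $1\le b<d/2$ and $\gcd(b,d)=1$. Their pairs $(\lambda,\mu)$ at $\zeta_d$ are
$$\Big(\frac1{d^2},\,0\Big)\qquad\text{and}\qquad\Big(0,\,-\frac id\cot\frac{\pi b}d\Big).$$
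By Lemma 3.2 and a count of dimensions, these pairs form a basis of $\mathbb Q\oplus K_d$. No member of $\mathcal B_d$ has a pole at $\zeta_{d'}$ with $d'>d$. Considering the largest $d$ in a linear relation, we see that $1$ and the members of $\mathcal B_1,\ldots,\mathcal B_N$ are linearly independent.

To prove that they span $V^+$, take $G\in V^+$. For $d=N,N-1,\ldots,1$ in turn, subtract the rational combination of members of $\mathcal B_d$ that removes the pole at $\zeta_d$. No step creates a pole at a point treated earlier. The remainder lies in $\mathbb Q(q)$ and is regular at $\zeta_1,\ldots,\zeta_N$, hence also at their conjugates. It has no other possible poles and is bounded at infinity, so it is a rational constant.

Thus (1.13) is a basis of $V_N$. Since $N\ge2$,
$$\dim V_N=1+2N+\frac12\sum_{d=3}^N\varphi(d)=2N+\frac12\sum_{d=1}^N\varphi(d).$$
The polynomials of degree at most two in $N$ variables form a space of dimension $\binom{N+2}2$. Subtracting $\dim V_N$ from this number gives the formula for $\dim\mathcal R_N$.

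(ii) For fixed $d=a+b$ there are $\lfloor d/2\rfloor$ relations (1.12). Their terms involving $c_d$ are $-(c_a+c_b)c_d$, and different relations have disjoint sets $\{a,b\}$. Considering the largest $d$ that occurs, we see that all the relations (1.12) are linearly independent. Their number is $\sum_{d\le N}\lfloor d/2\rfloor=\lfloor N^2/4\rfloor$.

By (i), $\dim\mathcal R_N$ is the number of monomials $c_bc_d$ with $b<d\le N$ that do not occur in (1.13). For each $d$, these are the $\lfloor d/2\rfloor$ monomials with $d/2\le b<d$, together with those for which $b<d/2$ and $\gcd(b,d)>1$. This proves the assertion on the codimension. A pair of the second kind has $b\ge2$ and $d\ge3\gcd(b,d)\ge6$, and $(2,6)$ is such a pair. Hence the codimension is zero exactly when $N\le5$. $\square$
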